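# A sharp form of "index = spectral flow", with and without time reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Haj Saeedi Sadegh proved that the mod 2 index of $\partial_t+A(t)$ equals the half-spectral flow of $A$, for time-reversal symmetric paths with fixed domain and compact resolvent. We replace both assumptions by a speed limit on the resolvent, and show that the optimal limit is exactly 2. The theorem also holds for the ordinary index and, on the line, for every finite symmetry group. As an application we find the optimal coupling constant in the Toeplitz–Callias formula.

## 1. Introduction

### Previous results

The formula $\operatorname{ind}(\partial_t+A)=\operatorname{sf}A$ goes back to Atiyah, Patodi and Singer [APS]. Its main known forms are the following.

- **Compact resolvent.** Robbin and Salamon [RS] treat a fixed domain, and Rabier [Ra] removes their differentiability assumption. Salamon and Wehrheim [SW] allow domains that are carried onto a fixed one by a differentiable family of isomorphisms of the Hilbert space.
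- **Essential spectrum, fixed domain.** For bounded paths, Abbondandolo and Majer [AM] prove the formula under compactness conditions and show that it fails in general. Trace-class conditions are used in [GLMST] and, for the Witten index, in [FK]. Schulz-Baldes and Stoiber [SS] treat differentiable potentials with a sufficiently small parameter in front of the derivative.
- **Clifford symmetries and coefficients.** A $KO$-valued version, with fixed domain and compact resolvent, is in [BCLR]. Versions for Hilbert $C^*$-modules are in [vdD] and, in the real case, [BCDR].
- **Time reversal.** Braverman and Haj Saeedi Sadegh [BS] prove $\operatorname{ind}_\tau(\partial_t+A)=\operatorname{sf}_\tau A$ in $\mathbb Z_2$ for symmetric norm-continuous paths $A(t):W\to H$ with $W\subset H$ compactly embedded. This is the theorem we improve.

### Setting

Let $H$ be a separable complex Hilbert space. Let $I$ be $\mathbb R$ or $S^1=\mathbb R/2\pi\mathbb Z$, and let $\bar I$ be $[-\infty,\infty]$ or $S^1$, respectively.

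A *Fredholm path* is a family $A(t)$, $t\in\bar I$, of self-adjoint Fredholm operators such that $(A(t)+i)^{-1}$ is norm continuous. On the line we require $A(\pm\infty)$ to be invertible. The domains may vary. In $L^2=L^2(I,H)$ put
$$
\mathcal W=\{u\in H^1(I,H): u(t)\in\operatorname{dom}A(t)\text{ a.e.},\ Au\in L^2\},\qquad D_\varepsilon=\varepsilon\partial_t+A\ \text{ on }\mathcal W,
$$
and write $D_A=D_1$. We give $\mathcal W$ the complete norm $\|u\|+\|u'\|+\|Au\|$.

The path is *symmetric* if $\alpha A(-t)\alpha^{-1}=A(t)$ for an antiunitary $\alpha$ with $\alpha^2=-1$. Then $(\tau u)(t)=\alpha u(-t)$ satisfies $\tau D_\varepsilon\tau^{-1}=D_{-\varepsilon}$. Put $\operatorname{ind}_\tau D_\varepsilon=\dim\ker D_\varepsilon \bmod 2$. The *half-spectral flow* $\operatorname{sf}_\tau A$ is the spectral flow over $[-\infty,0]$, or over $[-\pi,0]$, modulo 2 (see §2).

Let $A(t)^{-1}$ be the inverse of $A(t)$ on $(\ker A(t))^\perp$, extended by zero. Define the *essential speed*
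$$
v(A)=\sup_{s\ne t}\frac{\|A(t)^{-1}-A(s)^{-1}\|_{\rm ess}}{|t-s|}\in[0,\infty],
$$
where $\|\cdot\|_{\rm ess}$ is the norm modulo compact operators. The essential speed vanishes if the resolvents, or just their differences, are compact.

Call $A$ *tame* if each point of $\bar I$ has a neighbourhood $U$ with the following property. There are $\mu>0$ and self-adjoint operators $B(t)$, $t\in U\cap I$, with $\operatorname{dom}B(t)=\operatorname{dom}A(t)$ and
$$
\tfrac12\operatorname{Lip}_{U\cap I}\,(B+i\mu)^{-1}+\sup_{U\cap I}\|(A-B)(B+i\mu)^{-1}\|<1. \tag{1}
$$
Here $\operatorname{Lip}$ is the Lipschitz constant in operator norm.

### New results

**Theorem A.** *Let $A$ be a tame Fredholm path on $\mathbb R$ or $S^1$ with $v(A)<2$. Then $D_A$ is Fredholm, its adjoint is $-\partial_t+A$ on $\mathcal W$, and*
$$\operatorname{ind}D_A=\operatorname{sf}A.$$
*If $A$ is symmetric, then*
$$\operatorname{ind}_\tau D_A=\operatorname{sf}_\tau A .$$
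*With no assumption on $v(A)$, the same conclusions hold for $D_\varepsilon$ for all sufficiently small $\varepsilon>0$.*

**Corollary B.** *Let $A$ be a Fredholm path with $v(A)<2$. Theorem A applies in each of the following cases.*

*(a) The domain $W$ is fixed and $A:\bar I\to\mathcal B(W,H)$ is norm continuous.*

*(b) The resolvent $(A(t)+i)^{-1}$ is $C^1$ in norm and, on the line, its derivative tends to $0$ at $\pm\infty$.*

The theorem of [BS] is case (a) with $W\subset H$ compactly embedded, so that $v(A)=0$. Case (b) makes no separate assumption on the domains. In particular, the formulas hold for every loop whose resolvent is compact and $C^1$.

The usual argument, which squares the operator, requires $\pm A'<A^2$, that is, speed below 1. The constants above cannot be improved.

**Theorem C.** *Let $\eta>0$.*

1. *There is a smooth path of self-adjoint unitaries on $\mathbb R$, constant near $\pm\infty$, with $v(A)\le2+\eta$, such that $D_A$ is Fredholm of index $1$, although $\operatorname{sf}A=0$. There is also a symmetric path of this kind with $D_A$ Fredholm, $\operatorname{ind}_\tau D_A=1$ and $\operatorname{sf}_\tau A=0$.*
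2. *There is a smooth symmetric loop of self-adjoint unitaries with $v(A)=2$ and $\dim\ker D_A=\infty$.*
3. *There is a symmetric path of invertible operators with compact resolvent such that $\operatorname{Lip}(A+i\mu)^{-1}\le2+\eta$ for all $\mu>0$ and $\dim\ker D_A=\infty$. So the right side of (1) cannot be increased.*

Theorem D (§7) gives the Toeplitz–Callias formula of [BS] with the optimal coupling constant. Theorem E (§8) extends Theorem A on the line to all finite symmetry groups. To my knowledge, Theorem A, Corollary B(b) and the sharp threshold are new even for the integer index. We do not treat $C^*$-algebra coefficients.

The analysis uses Friedrichs' method for symmetric positive systems [Fr], applied to $A^{-1}\partial_t+1$. Imposing regularity on the resolvent is an idea from the theory of evolution equations [KT]. The finite-rank perturbations in §5 follow the idea of spectral sections [MP].

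## 2. Preliminaries

We use the spectral flow of Phillips, in the form of [BLP]. For a norm-resolvent continuous path of self-adjoint Fredholm operators on a compact interval, there are a partition $t_0<\dots<t_n$ and numbers $a_j>0$ with the following properties. On $[t_{j-1},t_j]$, the points $\pm a_j$ are not in the spectrum, and the spaces
$$F_j(t)=\operatorname{ran}1_{[-a_j,a_j]}(A(t))$$
form a vector bundle of finite rank. With $d_j(t)=\operatorname{rank}1_{[0,a_j]}(A(t))$, one sets
$$
\operatorname{sf}A=\sum_{j=1}^n\big(d_j(t_j)-d_j(t_{j-1})\big). \tag{2}
$$
This is independent of the choices, additive under direct sum and concatenation, and invariant under homotopies with fixed endpoints.

For a symmetric path, $A(t)$ commutes with $\alpha$ at the fixed points of $t\mapsto-t$. There all finite multiplicities are even. By (2), a path commuting with $\alpha$ has even spectral flow. Hence $\operatorname{sf}_\tau$ is invariant under homotopies of symmetric Fredholm paths. Formula (2) also gives $\operatorname{sf}_\tau(-A)=\operatorname{sf}_\tau A$.

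Suppose the crossings are regular. An interior crossing of the half-interval contributes $\dim\ker A(t)$ modulo 2. A crossing at a fixed point has signature zero and contributes $\frac12\dim\ker A(t)$. So $\operatorname{sf}_\tau$ is the invariant of [BS].

**Doubling.** Fix a conjugation $x\mapsto\bar x$ on $H$. The path $A^\sharp(t)=A(t)\oplus\overline{A(-t)}$ is symmetric for $\alpha(x,y)=(\bar y,-\bar x)$, and $v(A^\sharp)=v(A)$. Conjugation and time reflection identify the second summand of $D_{A^\sharp}$ with $D_{-1}$. Thus
$$
\dim\ker D_{A^\sharp}=\dim\ker D_1+\dim\ker D_{-1},\qquad \operatorname{sf}_\tau A^\sharp=\operatorname{sf}A\bmod2. \tag{3}
$$

We will also use the following identity, valid for self-adjoint $X,Y$ and $z,w$ in both resolvent sets:
$$
(X-w)^{-1}-(Y-w)^{-1}=\frac{X-z}{X-w}\,\big[(X-z)^{-1}-(Y-z)^{-1}\big]\,\frac{Y-z}{Y-w}. \tag{4}
$$

**Proof that the paths in Corollary B are tame.** In case (a), take $B(t)=A(t_0)$ and $\mu=1$ near $t_0\in\bar I$. This does not use the bound on $v(A)$.

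In case (b), take $B=A$ and put $G_\mu=(A+i\mu)^{-1}$. Near $\pm\infty$ take $\mu=1$. Let $r_t$ be the class of $A(t)^{-1}$ in the Calkin algebra. The class of $G_1(t)-G_1(s)$ is
$$(1+ir_t)^{-1}(r_t-r_s)(1+ir_s)^{-1}.$$
So $\|G_1'(t_0)\|_{\rm ess}\le v(A)<2$, and we can write $G_1'(t_0)=X+K$ with $\|X\|<2$ and $K$ compact.

By (4), $G_\mu'=Y_\mu G_1'Y_\mu$, where $Y_\mu=(A+i)(A+i\mu)^{-1}$. For $\mu\ge1$ we have $\|Y_\mu\|\le1$, and $Y_\mu(t_0)\to0$ strongly as $\mu\to\infty$. Therefore $\|Y_\mu(t_0)K\|\to0$, and $\|G'_\mu(t_0)\|<2$ for large $\mu$. Continuity of $G_\mu'$ gives (1) near $t_0$. ∎

## 3. The domain and the adjoint

**Lemma 1.** *Let $R:\mathbb R\to\mathcal B(H)$ be bounded, self-adjoint and $\kappa$-Lipschitz, with $\kappa<2$. Then $Ty=(Ry)'+y$ maps $\{y\in L^2:Ry\in H^1\}$ bijectively onto $L^2$, and $\|Ty\|\ge(1-\kappa/2)\|y\|$.*

*Proof.* Since $H$ is separable, $R$ has a strong derivative $R'$ almost everywhere, with $\|R'\|\le\kappa$. Multiplication by $R$ preserves $H^1$ and obeys the Leibniz rule. For $y\in H^1$, integration by parts gives
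$$
\operatorname{Re}\langle(Ry)',y\rangle=\tfrac12\langle R'y,y\rangle. \tag{5}
$$

We extend (5) to $\operatorname{dom}T$. Let $\rho_n(t)=n\rho(nt)$ be a mollifier, and put
$$
C_ny=\big(R(\rho_n*y)-\rho_n*(Ry)\big)'=R'(\rho_n*y)+\int\rho_n'(\cdot-s)\big(R(\cdot)-R(s)\big)y(s)\,ds .
$$
Young's inequality gives $\|C_n\|\le\kappa\big(1+\int|s\rho'(s)|\,ds\big)$ on $L^2$. Also $C_ny\to0$ for $y\in H^1$, and hence for all $y\in L^2$. For $y\in\operatorname{dom}T$ it follows that $(R(\rho_n*y))'\to(Ry)'$. So (5) holds on $\operatorname{dom}T$.

This proves the estimate. Since $T$ is closed, its range is closed. Let $y$ be orthogonal to the range. Testing against $H^1$ shows that $Ry\in H^1$ and $(Ry)'=R'y+y$. Then (5) gives $\|y\|^2+\frac12\langle R'y,y\rangle=0$, so $y=0$. ∎

Call a Fredholm path *regular* if $\mathcal W$ is dense and there is a constant $C>0$ such that, for all $0<|\varepsilon|\le1$,
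$$
D_\varepsilon^*=D_{-\varepsilon},\qquad \|Au\|\le C\big(\|D_\varepsilon u\|+\|u\|\big)\quad(u\in\mathcal W). \tag{6}
$$
Property (6) is preserved by finite direct sums and by uniformly bounded self-adjoint perturbations.

**Proposition 2.** *Tame paths are regular.*

*Proof.* First suppose that (1) holds on all of $\mathbb R$, with left side $\kappa/2+\delta<1$. Since $\delta<1$, the paths $A$ and $B$ define the same space $\mathcal W$. It is dense because it contains $(B+i\mu)^{-1}H^1$. Put
$$
\hat A=\begin{pmatrix}A&\mu\\ \mu&-A\end{pmatrix},\qquad \hat B=\begin{pmatrix}B&\mu\\ \mu&-B\end{pmatrix}.
$$
Then $\|\hat B(x,y)\|^2=\|(B+i\mu)x\|^2+\|(B+i\mu)y\|^2$, so $\|(\hat A-\hat B)z\|\le\delta\|\hat Bz\|$.

A constant unitary of $\mathbb C^2$ conjugates $\hat B$ to $\left(\begin{smallmatrix}0&B-i\mu\\B+i\mu&0\end{smallmatrix}\right)$. Hence $\hat B^{-1}$ is bounded and $\kappa$-Lipschitz. Apply Lemma 1 with $R=\varepsilon\hat B^{-1}$ and $y=\hat Bz$. It shows that $\varepsilon\partial_t+\hat B:\mathcal W^2\to (L^2)^2$ is bijective and
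$$(1-\kappa/2)\|\hat Bz\|\le\|(\varepsilon\partial_t+\hat B)z\|.$$
By a Neumann series, $\varepsilon\partial_t+\hat A$ is also bijective, and
$$(1-\kappa/2-\delta)\|\hat Bz\|\le\|(\varepsilon\partial_t+\hat A)z\|.$$
Taking $z=(u,0)$ and using $\|Au\|\le2\|\hat Bz\|$ gives the estimate in (6).

The operators $\pm\varepsilon\partial_t+\hat A$ are formally adjoint and both surjective, so they are adjoints of each other. Removing the bounded off-diagonal entries gives $D_\varepsilon^*=D_{-\varepsilon}$.

In general, cover $\bar I$ by the interiors of finitely many closed intervals or arcs $U_j$ on which (1) holds. Extend $A$ and $B$ from $U_j\cap I$ to $\mathbb R$ by constants. This preserves (1), so (6) holds for the extended paths $A_j$. Choose a subordinate smooth partition of unity $\chi_j$ with compactly supported derivatives. Summing the estimates for $\chi_ju$ gives the estimate for $A$. The space $\mathcal W$ is dense because it contains each $\chi_j\mathcal W_{A_j}$.

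Clearly $D_\varepsilon\subset D_{-\varepsilon}^*$. Conversely, suppose $D_{-\varepsilon}^*u=f$. For $\phi\in\mathcal W_{A_j}$,
$$
\langle\chi_ju,(-\varepsilon\partial_t+A_j)\phi\rangle=\langle\chi_jf+\varepsilon\chi_j'u,\phi\rangle .
$$
Thus $\chi_ju\in\mathcal W_{A_j}$ for every $j$, and so $u\in\mathcal W$. ∎

## 4. The Fredholm property

Let $C_0(I,\mathcal K)$ denote the norm-continuous families of compact operators that vanish at infinity. On $S^1$ the last condition is empty. Multiplication by such a family is compact from $H^1$ to $L^2$. Indeed, the family is a uniform limit of finite sums of terms $\chi(t)K$, with $\chi\in C_c(I)$ and $K$ of finite rank, and Rellich's theorem applies to these.

**Proposition 3.** *Let $A$ be regular.*

1. *$D_\varepsilon$ is Fredholm for all small $\varepsilon>0$.*
2. *If every $A(t)$ is invertible, then $D_\varepsilon$ is invertible for all small $\varepsilon>0$.*
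3. *If $v(A)<2$, then $D_\varepsilon$ is Fredholm for all $0<\varepsilon\le1$.*

*Proof.* By compactness of $\bar I$, there is $a>0$ such that $1_{[-a,a]}(A(t))$ has finite rank for all $t$ and vanishes at $\pm\infty$. In case 2, choose $a$ so that it vanishes for all $t$. Put
$$
g(x)=\frac{x}{\max(x^2,a^2)},\qquad S=g(A),\qquad K_1=1-Ag(A).
$$
The functions $g$ and $1-xg(x)$ belong to $C_0(\mathbb R)$, so $S$ and $K_1$ are norm continuous on $\bar I$. Moreover $K_1\in C_0(I,\mathcal K)$, and $S(t)-A(t)^{-1}$ has finite rank.

Given $\eta>0$, choose $h>0$ such that the average $R(t)=h^{-1}\int_t^{t+h}S$ satisfies $\|R-S\|\le\eta$ everywhere. Its derivative
$$R'(t)=\frac{S(t+h)-S(t)}{h}$$
is continuous, vanishes at infinity, and has essential norm at most $v(A)$.

For $u\in\mathcal W$ we have $RD_\varepsilon u=\varepsilon Ru'+u-K_1u+(R-S)Au$. Pairing with $u$ and integrating by parts gives
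$$
\|u\|^2-\tfrac\varepsilon2\langle R'u,u\rangle=\operatorname{Re}\big\langle RD_\varepsilon u+K_1u+(S-R)Au,\ u\big\rangle .
$$
Suppose $K_2\in C_0(I,\mathcal K)$ and $\|R'-K_2\|\le L$ everywhere. Using (6), we obtain
$$
\Big(1-\tfrac{|\varepsilon|L}{2}-\eta C\Big)\|u\|\le(a^{-1}+\eta C)\|D_\varepsilon u\|+\|K_1u\|+\tfrac12\|K_2u\|. \tag{7}
$$
If the factor on the left is positive, then (6) and (7) bound the $\mathcal W$-norm of $u$ by $\|D_\varepsilon u\|$ plus compact terms. The same holds for $D_{-\varepsilon}=D_\varepsilon^*$. Both operators then have closed range and finite-dimensional kernel, so $D_\varepsilon$ is Fredholm.

For 1 and 2, take $\eta C=\frac12$, $K_2=0$, $L=\sup\|R'\|$ and $|\varepsilon|L<1$. In case 2 we also have $K_1=0$, so (7) shows that $D_{\pm\varepsilon}$ are injective.

For 3, fix $v(A)<L<2$ and then choose $\eta$ with $\eta C<1-L/2$. Near each point of $I$ there is a constant compact operator within distance $L$ of $R'(t)$. Near infinity, $0$ has this property. A partition of unity gives the required $K_2$. ∎

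## 5. Proof of Theorem A

### Stability

Consider a family $D_s:\mathcal W\to L^2$ of Fredholm operators such that $D_s$ and $D_s^*$ are both norm continuous on $\mathcal W$. The index is locally constant.

If $\tau D_s\tau^{-1}=D_s^*$, then $\dim\ker D_s\bmod 2$ is also locally constant. We recall the standard argument. The odd self-adjoint operators
$$\mathcal D_s=\begin{pmatrix}0&D_s^*\\D_s&0\end{pmatrix}$$
have norm-continuous resolvents. For small $a>0$ and $s$ near $s_0$, their spectral subspaces $E_s$ for $[-a,a]$ form a graded vector bundle with $E_{s_0}=\ker\mathcal D_{s_0}$. On the even part of $E_s\ominus\ker\mathcal D_s$, the bilinear form $\langle D_su,\tau w\rangle$ is nondegenerate and skew. So that space has even dimension, which proves the claim.

For a regular path $A$, let $\iota(A)$ be the index of $D_\varepsilon$ for small $\varepsilon>0$. If $A$ is symmetric, let $\iota_\tau(A)$ be the $\tau$-index for small $\varepsilon>0$. Both are well defined by Proposition 3(1). If $v(A)<2$, they equal $\operatorname{ind}D_A$ and $\operatorname{ind}_\tau D_A$ by Proposition 3(3). They have three properties.

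- **(P1)** They are additive under direct sums.
- **(P2)** They do not change when a self-adjoint $K\in C_0(I,\mathcal K)$ is added to $A$, with $K$ symmetric in the case of $\iota_\tau$. Indeed, $D_\varepsilon+sK$ is Fredholm for all $s\in[0,1]$.
- **(P3)** They vanish if every $A(t)$ is invertible, by Proposition 3(2).

By Proposition 2, it remains to prove $\iota=\operatorname{sf}$ and $\iota_\tau=\operatorname{sf}_\tau$ for regular paths.

### Removing the crossings

Let $\Pi(t)$ be the orthogonal projection onto $\ker A(t)$. On $\mathbb C^{2N}$ put $\Lambda_k=\operatorname{diag}(1_{N-k},-1_{N+k})$.

**Lemma 4.** *Let $A$ have spectral flow $s$ on a compact interval $[t_0,t_n]\subset[-\infty,\infty]$. For all large $N$ there is a norm-continuous family $K(t)$ of finite-rank self-adjoint operators such that $(A(t)\oplus\Lambda_0)+K(t)$ is invertible for all $t$, and*
$$K(t_0)=\Pi(t_0)\oplus0,\qquad K(t_n)=\Pi(t_n)\oplus(\Lambda_s-\Lambda_0).$$

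*Proof.* Let $s_j$ be the partial sums in (2), with $s_0=0$, and let $N\ge\max|s_j|$. The operators
$$X_j=(A(t_j)+\Pi(t_j))\oplus\Lambda_{s_j}$$
are invertible. Consider the bundle $F_j\oplus\mathbb C^{2N}$ over $[t_{j-1},t_j]$. On its initial fibre, $X_{j-1}$ has $d_j(t_{j-1})+N-s_{j-1}$ positive eigenvalues. On its final fibre, $X_j$ has $d_j(t_j)+N-s_j$ positive eigenvalues. These numbers are equal by (2).

The bundle is trivial, and the invertible Hermitian matrices of a given signature form a path-connected set. So the two restrictions are joined by a continuous family of invertible Hermitian endomorphisms of the fibres.

Replace $A\oplus\Lambda_0$ by this family on $F_j\oplus\mathbb C^{2N}$. Leave it unchanged on the orthogonal complement, where it is already invertible. At $t_j$ the result equals $X_j$ from both sides. Let $K$ be the difference between the new path and $A\oplus\Lambda_0$. ∎

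### Paths with zero flow

Suppose $\operatorname{sf}A=0$. Apply Lemma 4 on $[-\infty,\infty]$ or $[-\pi,\pi]$. On the line $K(\pm\infty)=0$, and on the circle $K(-\pi)=K(\pi)$. So (P1)–(P3) give $\iota(A)=0$.

Suppose instead that $A$ is symmetric and $\operatorname{sf}_\tau A=0$. Apply Lemma 4 on the left half-interval, where the flow $s$ is even, and take $N$ even. Extend $\alpha$ to $\mathbb C^{2N}$ by $(z_1,z_2)\mapsto(\bar z_2,-\bar z_1)$ on consecutive pairs of coordinates. Then $\Lambda_0$ and $\Lambda_s$ commute with $\alpha$, and so do the endpoint values of $K$. Hence $K(t)=\alpha K(-t)\alpha^{-1}$ extends $K$ continuously to a symmetric family. The perturbed path is invertible everywhere, so (P1)–(P3) give $\iota_\tau(A)=0$.

### Normalization

We need a path $A_\circ$ with
$$\operatorname{sf}A_\circ=1,\qquad\dim\ker(\partial_t+A_\circ)=1,\qquad\ker(-\partial_t+A_\circ)=0.$$
On the line, take $A_\circ(t)=\tanh t$ on $\mathbb C$.

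On the circle, take $A_\circ(t)=-i\partial_x$ on $L^2(0,1)$ with the boundary condition $u(1)=e^{it}u(0)$. Its eigenvalues are $t+2\pi\mathbb Z$, so its flow is 1. Its resolvent is
$$
(A_\circ(t)+i)^{-1}f(x)=i\int_0^xe^{x-y}f(y)\,dy+\frac{ie^x}{e^{it}-e}\int_0^1e^{1-y}f(y)\,dy ,
$$
which is compact and smooth in $t$. A solution of $(\pm\partial_t+A_\circ)u=0$ has Fourier series $\sum c_ne^{\pm nx}e^{int}$. The boundary condition says $c_ne^{\pm n}=c_{n-1}$, so $c_n=c_0e^{\mp n(n+1)/2}$. For the upper sign this is a smooth solution. For the lower sign it is not square integrable unless $c_0=0$.

In both cases $\pm A_\circ$ and $A_\circ^\sharp$ are tame by §2 and have essential speed zero. Therefore $\iota(\pm A_\circ)=\operatorname{sf}(\pm A_\circ)=\pm1$. By (3), $\iota_\tau(A_\circ^\sharp)=\operatorname{sf}_\tau A_\circ^\sharp=1$.

Adding copies of these paths to $A$ reduces both formulas to the case of zero flow. This proves Theorem A and Corollary B. ∎

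**Example.** Let $A(t)=-\partial_x^2$ on $L^2(0,1)$ with
$$u(1)=0,\qquad\cos(t/2)\,u(0)+\sin(t/2)\,u'(0)=0.$$
The resolvent is compact and smooth in $t\in S^1$. There is one crossing, at $t=\pi/2$, and it is upward. So the periodic heat operator $\partial_t+A$ is Fredholm of index 1. The lowest eigenvalue tends to $-\infty$ as $t\downarrow0$, while $A(0)>0$. Thus even the bounded transform $A(1+A^2)^{-1/2}$ is not norm continuous.

## 6. Proof of Theorem C

Put
$$
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad b(\theta)=e^{\theta J}\sigma e^{-\theta J}.
$$
Then $b^2=1$ and $\|b'\|=2$. The substitution $u=e^{\theta(t)J}y$ turns $u'+b(\theta(t))u=0$ into
$$
y'+(\sigma+\omega J)y=0,\qquad\omega=\theta'. \tag{8}
$$
The function $y=\rho\,(\cos\psi,\sin\psi)$ solves (8) if
$$
\omega=\sin2\psi-\psi',\qquad\rho'=-\rho\cos2\psi. \tag{9}
$$
We construct the examples without symmetry. The symmetric ones follow by doubling and (3).

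**Part 2.** Take $A(t)=b(t)\otimes1$ on $\mathbb C^2\otimes\ell^2$. Then $v(A)=2$. Since $\sigma+J$ annihilates the vector $(1,1)$, every function $e^{tJ}(1,1)\otimes\xi$ is a periodic solution.

**Part 1.** For large $T$, choose smooth functions $\psi_1,\psi_2$ with $|\psi_j'|\le\eta/2$ as follows. The function $\psi_1$ goes from $\pi/2$ to $0$, with derivative supported in $(-T,0)$. The function $\psi_2$ goes from $0$ to $\pi/2$, with derivative supported in $(0,T)$. Define $\omega_j$ by (9). Then $|\omega_j|\le1+\eta/2$, and $\omega_j$ is supported in the corresponding interval.

By (9), the flow of (8) with $\omega_1$ over $[-T,0]$ takes the negative eigenspace of $\sigma$ to the positive one. The flow with $\omega_2$ over $[0,T]$ takes the positive eigenspace to the negative one.

Now let $H=H_+\oplus H_-$ have orthonormal basis $e_n^\pm$, $n\ge1$, and let $\sigma=\pm1$ on $H_\pm$. Define skew-adjoint operators by
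$$
J_1e_n^+=e_n^-,\quad J_1e_n^-=-e_n^+;\qquad J_2e_{n+1}^+=e_n^-,\quad J_2e_n^-=-e_{n+1}^+,\quad J_2e_1^+=0 .
$$
Put $\Omega=\omega_1J_1+\omega_2J_2$, solve $U'=U\Omega$ with $U(-T)=1$, and set $A=U\sigma U^{-1}$. This is a smooth path of self-adjoint unitaries with $\|A'\|\le2+\eta$. Moreover
$$U^{-1}D_AU=\partial_t+\sigma+\Omega.$$

Let $\Psi$ be the propagator of this operator from $-T$ to $T$. The first half of the flow maps $H_-$ onto $H_+$. The second half maps $H_+$ onto $\mathbb Ce_1^+\oplus H_-$. Hence
$$
\Psi H_-\cap H_+=\mathbb Ce_1^+,\qquad\Psi H_-+H_+=H .
$$
A homogeneous solution is square integrable exactly when $y(-T)\in H_-$ and $y(T)\in H_+$. So the kernel is one-dimensional.

For surjectivity, let $f\in L^2$ and $y_0=(\partial_t+\sigma)^{-1}f\in H^1$. For $x\in H_-$, let $y$ be the solution of $y'+(\sigma+\Omega)y=f$ that equals $y_0+e^{t+T}x$ for $t\le-T$. Then $y(T)-y_0(T)$ is $\Psi x$ plus a vector independent of $x$. Since $\Psi H_-+H_+=H$, we can choose $x$ so that $y(T)-y_0(T)\in H_+$. Then $y\in H^1$. Thus $D_A$ is Fredholm of index 1.

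**Part 3.** Let $\theta_1'=\omega_1$. By (9), the equation $u'+b(\theta_1(t))u=0$ has a nonzero solution $u\in H^1(\mathbb R,\mathbb C^2)$. Put
$$A(t)=\bigoplus_{n\ge1}n\,b(\theta_1(nt)).$$
Its inverse $\bigoplus n^{-1}b(\theta_1(nt))$ is compact, $(2+\eta)$-Lipschitz and constant near $\pm\infty$. By (4) with $z=0$, every $(A+i\mu)^{-1}$ is $(2+\eta)$-Lipschitz. For each $n$, the function $u(nt)$ in the $n$-th summand lies in $\ker D_A$. ∎

## 7. Toeplitz and Callias operators

Let $\mathsf D$ be the Dirac operator of a graded Dirac bundle $E$ over a complete Riemannian manifold $M$. It acts on $H=L^2(M,E\otimes\mathbb C^k)$, with domain $W$ and grading operator $\gamma$.

Let $f_t$, $t\in S^1$, be bounded smooth Hermitian $k\times k$ matrix functions, continuous in $t$ in the supremum norm. Assume that each $df_t$ vanishes at infinity and that each $f_t$ has a bounded inverse outside a compact set. Put
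$$
w(f)=\sup_{s\ne t}\ \limsup_{x\to\infty}\frac{\|f_t(x)^{-1}-f_s(x)^{-1}\|}{|t-s|}.
$$
The Callias operator of [Br, BS] on $S^1\times M$ is
$$
\mathscr B_c=i\gamma\partial_t+\mathsf D+icf=i\gamma(\partial_t+A_c),\qquad A_c(t)=-i\gamma\mathsf D+c\gamma f_t .
$$

By the *symmetric case* we mean that there is an antiunitary $\Theta$ with $\Theta^2=-1$ that commutes with $\mathsf D$ and $\gamma$ and satisfies $\Theta f_t\Theta^{-1}=f_{-t}$. Then $A_c$ is symmetric for $\alpha=\gamma\Theta$. We take $\Theta$ to preserve the grading, as in the pseudoconvex example of [BS], so that the two Toeplitz families below are separately symmetric.

**Theorem D.** *If $c>w(f)/2$, then $\mathscr B_c$ is Fredholm and $\operatorname{ind}\mathscr B_c=\operatorname{sf}A_c$. In the symmetric case, $\dim\ker\mathscr B_c\equiv\operatorname{sf}_\tau A_c\pmod 2$.*

*Suppose also that $0$ is isolated in the spectrum of $\mathsf D$. Let $P$ be the orthogonal projection onto $\ker\mathsf D$, and let $T_t^\pm$ be the restrictions of $Pf_tP$ to the two graded parts of $\ker \mathsf D$. Then*
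$$\operatorname{ind}\mathscr B_c=\operatorname{sf}T^+-\operatorname{sf}T^-,$$
*and in the symmetric case*
$$\dim\ker\mathscr B_c\equiv\operatorname{sf}_\tau T^+-\operatorname{sf}_\tau T^-\pmod2.$$
*For $c=w(f)/2$, the operator $\mathscr B_c$ need not be Fredholm.*

The Toeplitz formulas are given in [Br, BS] for sufficiently large $c$. The usual Callias condition, $\pm\partial_tf\le cf^2$ near infinity, forces $c\ge w(f)$, which is twice the optimal threshold. The first part of Theorem D needs no spectral gap.

*Proof.* By Rellich's theorem, bundle maps that vanish at infinity are compact from $W$ to $H$. This applies to $[\mathsf D,f_t]$. For $\xi\in W$,
$$
\|A_c(t)\xi\|^2=\|\mathsf D\xi\|^2+c^2\|f_t\xi\|^2+c\langle i[\mathsf D,f_t]\xi,\xi\rangle. \tag{10}
$$
Since $f_t^2$ is bounded below by a positive constant near infinity, $A_c(t)$ is Fredholm. The path is tame because it is continuous in $\mathcal B(W,H)$.

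Put $S_t=A_c(t)^{-1}$, a bounded operator from $H$ to $W$. By (10), $c^2S_tf_t^2S_t\le1+K$ with $K$ compact. Hence $\|f_tS_t\|_{\rm ess}\le1/c$.

Let $0\le\chi\le1$ be a continuous function that vanishes on a large compact set and equals 1 near infinity. Modulo compact operators,
$$
S_t-S_s\equiv cS_t\gamma(f_s-f_t)S_s\equiv c\,(f_tS_t)^*\,\gamma\chi\,(f_t^{-1}-f_s^{-1})\,(f_sS_s).
$$
Enlarging the compact set gives $v(A_c)\le w(f)/c<2$. Theorem A now proves the first part.

Suppose $0$ is isolated in the spectrum of $\mathsf D$. The commutator
$$[(z-\mathsf D)^{-1},f_t]=(z-\mathsf D)^{-1}[\mathsf D,f_t](z-\mathsf D)^{-1}$$
is compact. Integrating around $0$ shows that $[P,f_t]$ is compact. Put $Q=1-P$. Scaling the off-diagonal blocks to zero deforms $A_c$, through Fredholm loops, to
$$cT^+\oplus(-cT^-)\oplus QA_cQ.$$
On $QW$, the norm $\|\mathsf D\xi\|$ is equivalent to the graph norm. So (10) and the compactness of $Pf_tQ$ show that $QA_{c'}(t)Q$ is Fredholm for all $0\le c'\le c$. At $c'=0$ this loop is constant and invertible. Both homotopies respect the symmetry, and the Toeplitz formulas follow.

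For sharpness, take $f_t=b(t)\oplus b(-t)$, independent of $x$. Then $w(f)=2$. Suppose the even part of $\ker\mathsf D$ is infinite-dimensional, as it is for the disc with the Bergman metric. The solutions in Part 2 of §6 then give $\dim\ker\mathscr B_1=\infty$. ∎

## 8. Arbitrary finite symmetry groups

Let $I=\mathbb R$. Let a finite group $\Gamma$ act on $H$ by unitary or antiunitary operators, and let $c,p:\Gamma\to\{\pm1\}$ be homomorphisms. Call $A$ a *$\Gamma$-path* if it is a Fredholm path and
$$gA(t)g^{-1}=c(g)\,A(p(g)t)\qquad(g\in\Gamma).$$
This includes the time reversal of [BS], real Clifford symmetries as in [BCLR], and their combinations. In all actions below, each $g$ has the same type, unitary or antiunitary, as on $H$.

A *graded module* is a finite-dimensional graded Hilbert space with a $\Gamma$-action in which $g$ is even if $c(g)p(g)=1$ and odd otherwise. It is *trivial* if it admits an invertible odd self-adjoint $X$ with $gXg^{-1}=c(g)X$ for all $g$. Following Atiyah, Bott and Shapiro [ABS], let $\mathcal M$ be the commutative monoid of isomorphism classes of graded modules, modulo addition of trivial ones.

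Let $g$ act on $L^2\oplus L^2$ by $u(t)\mapsto gu(p(g)t)$ on each summand, followed by exchange of the summands if $c(g)p(g)=-1$. The operator $\mathcal D=\left(\begin{smallmatrix}0&D_A^*\\D_A&0\end{smallmatrix}\right)$ then satisfies $g\mathcal Dg^{-1}=c(g)\mathcal D$. When $D_A$ is Fredholm, put
$$\operatorname{ind}_\Gamma D_A=[\ker\mathcal D]\in\mathcal M.$$

A *finite model* of $A$ is a $\Gamma$-path $m$ on a finite-dimensional space $V$, together with a norm-continuous equivariant family $\Phi(t):V\to H$, $t\in\bar I$, such that

- $A\Phi=\Phi m$ and $\Phi(\pm\infty)=0$;
- $\Phi(t)$ maps $\ker m(t)$ isomorphically onto $\ker A(t)$.

Put $\sigma_\pm=\operatorname{sgn}m(\pm\infty)$. The *spectral flow* of the model is the class in $\mathcal M$ of $\ker(\sigma_++\sigma_-)$, graded by $\sigma_+$. This description follows [BCLR]. For trivial $\Gamma$ it is the change in the number of positive eigenvalues of $m$.

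**Theorem E.** *Every $\Gamma$-path has a finite model. If $A$ is tame and $v(A)<2$, then for every finite model*
$$\operatorname{ind}_\Gamma D_A=\big[\ker(\sigma_++\sigma_-)\big].$$

*Proof. Existence.* Take a partition of $[-\infty,\infty]$ and numbers $a_j$ as in §2. If $p$ is nontrivial, choose these data invariant under $t\mapsto-t$.

At an interior node $t_i$, the spaces $F_i(t_i)$ and $F_{i+1}(t_i)$ are nested. Let $N_i^-$ and $N_i^+$ be the orthogonal complements of their intersection in $F_i(t_i)$ and $F_{i+1}(t_i)$, respectively. For $t\in[t_{j-1},t_j]$ put
$$
V(t)=F_j(t)\oplus\bigoplus_{i<j}N_i^-\oplus\bigoplus_{i\ge j}N_i^+ .
$$
Since $F_j(t_j)\oplus N_j^+=F_{j+1}(t_j)\oplus N_j^-$, these spaces glue to an equivariant Hermitian bundle. It is equivariantly trivial, because $\bar I$ contracts equivariantly to $0$.

Let $m(t)$ act as $A(t)$ on $F_j(t)$ and as $A(t_i)$ on $N_i^\pm$. Let $\Phi(t)$ be $\beta(A(t))$ on $F_j(t)$ and zero on the other summands. Here $\beta$ is a real even continuous function with $\beta(0)=1$. Its support is chosen inside every $(-a_j,a_j)$ and away from the spectra of $A(\pm\infty)$. Then $(m,\Phi)$ is a finite model.

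*The formula.* In the stability argument of §5, the modules $E_s$ are isomorphic for nearby $s$, and $E_s\ominus\ker\mathcal D_s$ is trivial. So $\operatorname{ind}_\Gamma$ is locally constant. As in §5, its value $\iota_\Gamma$ for small $\varepsilon$ satisfies (P1)–(P3) for equivariant data, and it equals $\operatorname{ind}_\Gamma D_A$ when $v(A)<2$.

Let $m^-$ be the path $-m$ on $V$ with the twisted action $c(g)g$. Then
$$\tilde A=\begin{pmatrix}A&\Phi\\ \Phi^*&-m\end{pmatrix}$$
is a $\Gamma$-path that differs from $A\oplus m^-$ by an element of $C_0(I,\mathcal K)$. Since $A\Phi=\Phi m$,
$$\|\tilde A(x,y)\|^2=\|Ax\|^2+\|\Phi^*x\|^2+\|my\|^2+\|\Phi y\|^2.$$
So each $\tilde A(t)$ is injective. Being self-adjoint and Fredholm, it is invertible. Hence $\iota_\Gamma(A)+\iota_\Gamma(m^-)=0$.

The path $m$ is a finite model of itself, with $\Phi=\beta(m)$ for $\beta$ of small support. So also $\iota_\Gamma(m)+\iota_\Gamma(m^-)=0$. Inverses in a commutative monoid are unique, and therefore $\iota_\Gamma(A)=\iota_\Gamma(m)$.

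Put $X=(\sigma_++\sigma_-)/2$ and $Y=(\sigma_+-\sigma_-)/2$. These operators anticommute. The straight-line homotopy from $m$ to $X+\tanh(t)Y$ consists of finite-dimensional $\Gamma$-paths, so it preserves the index.

On $(\ker X)^\perp$ the new path is invertible, because its square is at least $X^2$. This part contributes zero. On $\ker X$ the path equals $\tanh(t)\sigma_+$. There $y\mapsto y/\cosh t$ identifies the graded module $\ker X$ with $\ker\mathcal D$. ∎
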